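# A one-page proof of the moderate deviation principle for lacunary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prochno and Strzelecka proved a moderate deviation principle for $\sum_{k\le n}f(a_kx)$, where $f$ is an even trigonometric polynomial and the ratios $a_{k+1}/a_k$ are integers, at scales between $\sqrt n$ and $n/\log n$. We give an elementary proof. A two-line induction shows that the ratio of consecutive moment generating functions stays within $2/7$ of $1$ on a fixed complex disc, and Cauchy's estimate finishes the argument. The proof applies to every centred Lipschitz $f$ and removes the logarithm. We also give short proofs of the other two limit theorems of their paper.

## 1. Introduction

Let $U$ be uniform on $[0,1]$ and let $a_1,a_2,\dots$ be positive integers. Let $f\not\equiv0$ be a real, $1$-periodic Lipschitz function with $\int f=0$. All integrals are over $[0,1]$. Put
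$$
S_n=\sum_{k=1}^n f(a_kU),\qquad \sigma_n^2=\mathbb E S_n^2,\qquad M_n(\zeta)=\mathbb E e^{\zeta S_n}\quad(\zeta\in\mathbb C),
$$
with $S_0=0$ and $M_0=1$.

Real random variables $Z_n$ satisfy the *moderate deviation principle (MDP) with speed $x_n\to\infty$* if, for every Borel set $B$,
$$
-\inf_{t\in B^\circ}\frac{t^2}2\le\liminf_{n\to\infty}\frac{\log\mathbb P(Z_n\in B)}{x_n}\le\limsup_{n\to\infty}\frac{\log\mathbb P(Z_n\in B)}{x_n}\le-\inf_{t\in\overline B}\frac{t^2}2 .
$$
By the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], this holds whenever
$$
\frac1{x_n}\log\mathbb E e^{\theta x_nZ_n}\longrightarrow\frac{\theta^2}2\qquad\text{for every }\theta\in\mathbb R. \tag{GE}
$$
The appendix recalls the short standard proof of this criterion.

### Previous results

The main theorem of Prochno and Strzelecka is the following.

> **Theorem** [PS, Theorem 1]. Let $f$ be an even trigonometric polynomial, let $a_{k+1}/a_k\in\{2,3,\dots\}$ for all $k$, and suppose $\sigma_n^2\ge cn$ for some $c>0$. Let $z_n>0$ satisfy $nz_n\to\infty$ and $z_n(\log n)^2\to0$. Then $S_n/(\sqrt{z_n}\,\sigma_n^2)$ satisfies the MDP with speed $z_n\sigma_n^2$.

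Their proof has four stages:

1. A splitting argument for Diophantine equations constructs "correlation graphs".
2. The dependency-graph cumulant bound of Féray, Méliot and Nikeghbali is adapted to these graphs.
3. The Rudzkis–Saulis–Statulevičius lemma converts cumulant bounds into tail asymptotics.
4. A further argument handles the logarithmic losses in the cumulant bounds.

Two other approaches give related results.

*Blocking.* For $f(x)=\cos2\pi x$, Aistleitner, Frühwirth, Hauke and Manskova [AFHM] proved the MDP in the full range for every Hadamard lacunary sequence. They use long and short blocks and count near-solutions of Diophantine equations. They do not treat general $f$, so their result and ours do not contain one another.

*Perron–Frobenius theory.* For $a_k=q^k$, the spectral theory of transfer operators gives large deviation principles [AGKPR, FJP]. For sequences of expanding maps, Hafouta [H] proved an MDP at scales below $n^{2/3}$, and in the full range when an averaged pressure function converges. His proof rests on a sequential complex Ruelle–Perron–Frobenius theorem [HK], which uses Rugh's complex Hilbert metric [R]. See also [DH, DL].

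### What is new

**Theorem 1.** *Let $f$ have Lipschitz constant $L$, and let $a_{k+1}/a_k\in\{2,3,\dots\}$ for all $k$.*

*(a) For every $n$ and every real $t$ with $|t|\le1/(16L)$,*
$$
\Bigl|\log M_n(t)-\frac{\sigma_n^2t^2}2\Bigr|\le n\,(8L|t|)^3 .
$$

*(b) Suppose $\sigma_n^2\ge cn$ for some $c>0$. Let $z_n>0$ satisfy $nz_n\to\infty$ and $z_n\to0$. Then $S_n/(\sqrt{z_n}\,\sigma_n^2)$ satisfies the MDP with speed $z_n\sigma_n^2$.*

Part (b) contains [PS, Theorem 1]. It drops the logarithmic restriction and the assumption that $f$ is an even trigonometric polynomial. The conclusion fails for constant $z_n$, because the normalised sums are then uniformly bounded.

The main contribution is the proof, which is all of Section 2. It uses no graphs, Diophantine counting, blocks or cumulant-to-tail lemma. Estimates like (a), with unspecified constants, can also be extracted from sequential Perron–Frobenius theorems. Our proof avoids that theory: it needs no eigenfunctions, projective metric, perturbation theorem or convergence of iterates.

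The ingredients have familiar origins. The averaging operator below is the usual transfer operator. The induction hypothesis is an invariant-cone condition, in the spirit of [R, HK]. Controlling a generating function through successive ratios is known from Heinrich's work on $m$-dependent sums [He] and Dobrushin's on cluster expansions [Do]. The simplification is that invariance of one explicit cone already bounds these ratios, and that this crude bound is enough.

Section 3, which is independent of Section 2, treats the other two limit theorems of [PS]. It streamlines their proof of the large-gap MDP and proves their mod-Gaussian theorem under a weaker hypothesis.

## 2. Proof of Theorem 1

For a $1$-periodic Lipschitz function $g:\mathbb R\to\mathbb C$, write $\|g\|$ for its supremum norm and $[g]$ for its Lipschitz constant. Then
$$
\|g\|\le\Bigl|\int g\Bigr|+[g],\qquad [gh]\le\|g\|\,[h]+[g]\,\|h\|. \tag{1}
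$$
For an integer $q\ge2$, define the $1$-periodic function
$$
P_qg(x)=\frac1q\sum_{j=0}^{q-1}g\Bigl(\frac{x+j}q\Bigr).
$$
The definition and a change of variables give
$$
[P_qg]\le\tfrac12[g],\qquad \int g(x)G(qx)\,dx=\int (P_qg)\,G \tag{2}
$$
for every continuous $1$-periodic $G$.

To prove (a), we may replace $f$ by $f/L$ and assume $L=1$. Then $\|f\|\le1$ by (1).

**Step 1: a recursion.** Fix $\zeta\in\mathbb C$ with $|\zeta|\le1/8$ and put $w=e^{\zeta f}$. Since $e^{1/8}\le8/7$,
$$
\|w\|\le\tfrac87,\qquad \|w-1\|\le\tfrac17,\qquad [w]\le\tfrac17 .
$$
Let $q_k=a_{k+1}/a_k$, and define $h_0=1$ and $h_k=P_{q_k}(wh_{k-1})$. For every continuous $1$-periodic $G$,
$$
\mathbb E\bigl[e^{\zeta S_k}G(a_{k+1}U)\bigr]=\int h_k\,G .
$$
This is clear for $k=0$. For $k\ge1$, apply the case $k-1$ to the function $w(x)G(q_kx)$ and use (2). Taking $G=1$ and writing $M_k=M_k(\zeta)$, we get
$$
M_k=\int h_k=\int wh_{k-1}.
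$$

**Step 2: the induction.** We claim that $[h_k]\le|M_k|$ for all $k$. This holds for $k=0$. If it holds for $k-1$, then $\|h_{k-1}\|\le2|M_{k-1}|$ by (1). Hence
$$
|M_k-M_{k-1}|=\Bigl|\int(w-1)h_{k-1}\Bigr|\le\tfrac27|M_{k-1}|, \tag{3}
$$
and (1), (2) and (3) give
$$
[h_k]\le\tfrac12[wh_{k-1}]\le\tfrac12\bigl(\tfrac87+\tfrac27\bigr)|M_{k-1}|=\tfrac57|M_{k-1}|\le|M_k|.
$$
This proves the claim, and with it (3) for every $k\ge1$.

**Step 3: Cauchy's estimate.** By (3) and $M_0=1$, no $M_k$ vanishes on the disc $|\zeta|\le1/8$, and $|M_k/M_{k-1}-1|\le2/7$ there. The principal logarithm satisfies $|\operatorname{Log}(1+u)|\le|u|/(1-|u|)<1/2$ for $|u|\le2/7$. Therefore
$$
\Lambda_n=\sum_{k=1}^n\operatorname{Log}\frac{M_k}{M_{k-1}}
$$
is a holomorphic logarithm of $M_n$ on this disc, real on the real axis, with $|\Lambda_n|\le n/2$. By Cauchy's estimate, its $m$-th Taylor coefficient at $0$ has modulus at most $8^mn/2$. Also $\Lambda_n(0)=0$, $\Lambda_n'(0)=\mathbb ES_n=0$ and $\Lambda_n''(0)=\sigma_n^2$. So for $|\zeta|\le1/16$,
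$$
\Bigl|\Lambda_n(\zeta)-\frac{\sigma_n^2\zeta^2}2\Bigr|\le\frac n2\sum_{m\ge3}(8|\zeta|)^m\le n\,(8|\zeta|)^3 .
$$
This proves (a).

For (b), note that $z_n\sigma_n^2\ge cnz_n\to\infty$. Fix $\theta\in\mathbb R$. For large $n$ we may apply (a) with $t=\theta\sqrt{z_n}$, which gives
$$
\Bigl|\frac{\log M_n(\theta\sqrt{z_n})}{z_n\sigma_n^2}-\frac{\theta^2}2\Bigr|\le\frac{(8L|\theta|)^3}{c}\sqrt{z_n}\longrightarrow0 .
$$
This is (GE) for $Z_n=S_n/(\sqrt{z_n}\,\sigma_n^2)$ and $x_n=z_n\sigma_n^2$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1. Here $f$ is a real trigonometric polynomial of degree $D$, still with mean zero, and $v=\int f^2$. We use the classical Riesz product identity, as in the method of Salem and Zygmund [SZ].

**Lemma.** *Let $p$ be a trigonometric polynomial of degree at most $N$, and let $b_1,\dots,b_r$ be positive integers with $b_{j+1}\ge(N+1)b_j$. Then $\mathbb E\prod_{j=1}^r p(b_jU)=(\int p)^r$.*

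*Proof.* We have $N\sum_{i<j}b_i\le\sum_{i<j}(b_{i+1}-b_i)<b_j$. Considering the last nonzero $d_j$ shows that $\sum d_jb_j=0$, with integers $|d_j|\le N$, forces all $d_j=0$. Now expand the product and integrate. ∎

### The MDP for large gaps

**Theorem 2** ([PS, Theorem 2]). *Suppose $a_{k+1}/a_k\to\infty$, and let $z_n>0$ satisfy $nz_n\to\infty$ and $z_n\to0$. Then $\sigma_n^2=nv+O(1)$, and $S_n/(nv\sqrt{z_n})$ satisfies the MDP with speed $nvz_n$.*

*Proof.* For all large $k$ we have $a_k>D\max_{j<k}a_j$, so $f(a_kU)$ is orthogonal to all earlier terms. This gives the variance formula.

As in [PS], we use a second-order Taylor expansion, but we keep the error multiplicative. For small real $t$, the polynomial $p=1+tf+t^2f^2/2$ is positive, and $e^{tf}=p\,e^{O(|t|^3)}$ uniformly. Choose $K$ such that $a_{k+1}\ge(2D+1)a_k$ for $k>K$. For $n>K$, the Lemma gives
$$
M_n(t)=e^{O(|t|+n|t|^3)}\,\mathbb E\prod_{K<k\le n}p(a_kU)=e^{O(|t|+n|t|^3)}\Bigl(1+\frac{vt^2}2\Bigr)^{n-K}.
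$$
Thus $\log M_n(t)=nvt^2/2+O(|t|+n|t|^3)$. Put $t=\theta\sqrt{z_n}$ and divide by $nvz_n$. The error is $O\bigl(1/(n\sqrt{z_n})+\sqrt{z_n}\bigr)=o(1)$, so (GE) holds. ∎

### Mod-Gaussian convergence

Let $\rho\ge3$ be an integer such that the cumulants of $f(U)$ of orders $3,\dots,\rho-1$ vanish. Let $\kappa$ be its cumulant of order $\rho$.

**Theorem 3.** *Suppose that $(a_k)$ is nondecreasing and that the set*
$$
B_n=\{k\le n:\ a_{k+1}<(\rho D+1)a_k\}
$$
*has $o(n^{1/\rho})$ elements. Then, locally uniformly in $\theta\in\mathbb C$,*
$$
F_n(\theta):=\exp\Bigl(-\frac{nv\,\theta^2}{2n^{2/\rho}}\Bigr)M_n\Bigl(\frac\theta{n^{1/\rho}}\Bigr)\longrightarrow\exp\Bigl(\frac{\kappa\theta^\rho}{\rho!}\Bigr).
$$
*The same holds with $\sigma_n^2$ in place of $nv$.*

In [PS, Theorem 13], this conclusion is stated for lacunary sequences under either of two conditions:

1. $a_{k+1}/(k^{\rho-1}a_k)\to\infty$.
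2. The ratios are integers, and $\sum_{k=k_n}^na_k/a_{k+1}=o(n^{1/\rho})$ for some positive integers $k_n=o(n^{1/\rho})$.

Each implies our hypothesis. In the first case $|B_n|$ is bounded. In the second, $|B_n|\le k_n+(\rho D+1)\sum_{k=k_n}^na_k/a_{k+1}$. Theorem 3 also covers every lacunary sequence with $a_{k+1}/a_k\to\infty$.

*Proof.* Let $\zeta=\theta n^{-1/\rho}$ with $|\theta|\le R$ and $n$ large. All estimates below are uniform in such $\theta$. Put $m(\zeta)=\int e^{\zeta f}=1+O(|\zeta|)$. Since
$$
n\log m(\zeta)=\frac{nv\zeta^2}2+\frac{\kappa\theta^\rho}{\rho!}+O(n^{-1/\rho}),
$$
the first assertion follows once we show $M_n(\zeta)/m(\zeta)^n\to1$.

Write $e^{\zeta f(x)}/m(\zeta)=\sum_dc_de^{2\pi idx}$, so that $c_0=1$. Let $A$ be the sum of the moduli of the Fourier coefficients of $f$. The corresponding sum for $f^j$ is at most $A^j$, and $f^j$ has degree at most $jD$. The exponential series therefore gives
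$$
\sum_{d\ne0}|c_d|=O(|\zeta|),\qquad\sum_{|d|>\rho D}|c_d|=O(|\zeta|^{\rho+1}).
$$
Define the majorant
$$
W(x)=\sum_d\max(|c_d|,|c_{-d}|)\,e^{2\pi idx},
$$
and let $V$ be its truncation to $|d|\le\rho D$. Both functions are real, have mean $1$, and equal $1+O(|\zeta|)$. In particular they are positive, and $W=Ve^{O(|\zeta|^{\rho+1})}$.

The difference $M_n(\zeta)/m(\zeta)^n-1$ is the absolutely convergent sum of $c_{d_1}\cdots c_{d_n}$ over all nonzero integer vectors with $\sum d_ka_k=0$. Comparing termwise,
$$
\Bigl|\frac{M_n(\zeta)}{m(\zeta)^n}-1\Bigr|\le\mathbb E\prod_{k\le n}W(a_kU)-1
=e^{O(|\zeta||B_n|+n|\zeta|^{\rho+1})}\;\mathbb E\prod_{k\le n,\ k\notin B_n}V(a_kU)-1 .
$$
The last expectation is $1$ by the Lemma, and the exponent is $o(1)$. This proves the first assertion.

Locally uniform convergence of entire functions implies convergence of their derivatives. Since $\rho\ge3$, we get $n^{-2/\rho}(\sigma_n^2-nv)=F_n''(0)\to0$. This proves the second assertion. ∎

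## 4. A remark on cumulants

In the setting of Theorem 1, Step 3 bounds the $m$-th cumulant of $S_n$:
$$
|\gamma_m(S_n)|\le\tfrac12\,n\,m!\,(8L)^m .
$$
This is the logarithm-free bound that [PS, Remark 11] identifies as beyond the reach of their method. It implies, locally uniformly in $\theta\in\mathbb C$,
$$
\exp\Bigl(-\frac{\sigma_n^2\theta^2}{2n^{2/3}}\Bigr)M_n\Bigl(\frac{\theta}{n^{1/3}}\Bigr)=\exp\Bigl(\frac{\mathbb ES_n^3}{6n}\,\theta^3+O(n^{-1/3})\Bigr).
$$
So for integer ratios, mod-Gaussian convergence holds whenever $\sigma_n^2\ge cn$ and $\mathbb ES_n^3/n$ converges. For example, $f(x)=\cos2\pi x$ and $a_k=2^k$ give $\mathbb ES_n^3=3(n-1)/4$, so the limit is $e^{\theta^3/8}$.

## Appendix: (GE) implies the MDP

For $u\ge0$, Markov's inequality and (GE) with $\theta=\pm u$ give
$$
\mathbb P(|Z_n|\ge u)\le e^{-x_n(u^2/2+o(1))}.
$$
For nonempty $B$, taking $u=\inf_{t\in\overline B}|t|$ gives the upper bound.

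For the lower bound, fix $u\in B^\circ$ and $\delta>0$ with $(u-\delta,u+\delta)\subset B$. Let $\mathbb Q_n$ have density $e^{ux_nZ_n}/\mathbb Ee^{ux_nZ_n}$ with respect to $\mathbb P$. Under $\mathbb Q_n$, the variables $Z_n-u$ again satisfy (GE). The upper bound then gives $\mathbb Q_n(|Z_n-u|<\delta)\to1$. Hence
$$
\mathbb P(Z_n\in B)\ge e^{-x_n(u^2+|u|\delta)}\;\mathbb Ee^{ux_nZ_n}\;\mathbb Q_n(|Z_n-u|<\delta)=e^{-x_n(u^2/2+|u|\delta+o(1))}.
$$
Let $\delta\to0$ and optimise over $u\in B^\circ$. ∎
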